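\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\CX{{\mathcal X}}
\newcommand\CY{{\mathcal Y}}
\newcommand\CG{{\mathcal G}}
\newcommand\By{{\mathbf y}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title[Anti-concentration for intersections of graphs]{The Littlewood-Offord problem for intersections of graphs and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of edges that one graph shares with a randomly relabelled copy of another. Suppose that the first graph has $m$ edges, not too many of them at one vertex, and that the second is far from all blow-ups of small graphs. We show that each value is then taken with probability $O(m^{-1/2})$, which is best possible. For any two tournaments on $n$ vertices, we obtain the optimal bound $O(1/n)$.
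\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Littlewood-Offord problem for linear permutation statistics}
The {\it concentration probability} of a real random variable $X$ is
$$\rho(X):=\sup_{z\in\R}\P(X=z).$$

Erd\H{o}s \cite{E}, sharpening a result of Littlewood and Offord, proved that a sum of $m$ non-zero numbers with independent random signs has concentration probability $O(m^{-1/2})$.

Let $\sigma$ be a uniformly random permutation of $[n]=\{1,\dots,n\}$. A parallel theory has recently been developed for the sums $S=\sum_i w_iv_{\sigma(i)}$; see \cite{BBDV,DNPTV,HPZ} and the references there. For instance, Do, Nguyen, Phan, Tran and Vu \cite{DNPTV} show that $\rho(S)=O_c(n^{-1/2})$ if neither sequence repeats a value more than $cn$ times, where $c<1$. They also show that $\rho(S)=O(n^{-5/2}\log n)$ if neither sequence repeats a value at all.

\subsection{The Littlewood-Offord problem for quadratic permutation statistics}
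Throughout, $A=(a_{ij})$ and $B=(b_{ij})$ are $n\times n$ matrices with entries in $\{0,\pm1\}$ and zero diagonal. They are either both symmetric or both skew-symmetric. We put
$$T=T_{A,B}:=\sum_{i<j}a_{ij}b_{\sigma(i)\sigma(j)}.$$

Statistics of this form go back to Daniels \cite{D} and Mantel \cite{M}. If $A,B$ are the adjacency matrices of graphs $G,H$, then $T$ is the number $X_{G,H}$ of edges of $G$ that $\sigma$ sends to edges of $H$. If $G$ is an oriented graph with $m$ arcs and $H$ is a tournament, we use the skew-symmetric adjacency matrices. Then $T=2X_{G,H}-m$, where $X_{G,H}$ counts the arcs of $G$ sent to arcs of $H$ with the right direction. The extreme values of $X_{G,H}$ were studied by Bollob\'as and Scott \cite{BS1,BS2}.

We ask when the bound of Erd\H{o}s survives: is $\rho(X_{G,H})=O(m^{-1/2})$, where $m$ is the number of edges of $G$?

The case where $G$ is a clique together with isolated vertices has received much attention. Here $X_{G,H}$ is the number of edges of $H$ inside a random vertex set of given size. Call $H$ a {\it $C$-Ramsey graph} if it has no clique or independent set of size $C\log n$. Kwan, Sudakov and Tran \cite{KST} asked whether $\rho(X_{G,H})=O(1/n)$ for such $H$ when the clique has $n/2$ vertices. Kwan and Sauermann \cite{KS1} obtained $n^{-1+o(1)}$, and the bound $O(1/n)$ follows from the proof of the Erd\H{o}s-McKay conjecture by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}.

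For general $G$ we know of no earlier treatment of the question. One can restrict $\sigma$ to a cube of disjoint transpositions, on which $T$ is a quadratic polynomial in at most $n/2$ independent bits. But even the optimal polynomial Littlewood-Offord inequalities \cite{KS2,Gr} then give nothing below order $n^{-1/2}$, which for dense graphs is $m^{-1/4}$. The inverse theorems of \cite{C,KS1} reach at best $n^{-1+o(1)}$.

Three examples show what can be true.

\begin{example}\label{ex:regular}
Let $H$ be regular. Subtracting a constant from the off-diagonal entries of $B$, we may assume that its row sums vanish. Then $\E\, b_{\sigma(i)\sigma(j)}b_{\sigma(i')\sigma(j')}$ is $O(1/n)$ if the pairs $\{i,j\}$ and $\{i',j'\}$ share exactly one vertex, and $O(1/n^2)$ if they are disjoint. So $X_{G,H}$ has variance $O(m)$, and Chebyshev's inequality gives
$$\rho(X_{G,H})=\Omega(m^{-1/2})$$
for every $G$ with $m\ge1$ edges.
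\end{example}

\begin{example}\label{ex:bipartite}
Let $G=H=K_{n/2,n/2}$. Then $X_{G,H}$ is a function of one hypergeometric variable. Hence $\rho(X_{G,H})=\Omega(n^{-1/2})$, although $m=n^2/4$.
\end{example}

\begin{example}\label{ex:hubs}
Let $H$ be complete $d$-partite with equal parts, and let $G$ be $K_{d,\lfloor n/8\rfloor}$ together with isolated vertices. With probability at least $d!/d^d$, the $d$ vertices of large degree land in different parts, and then $X_{G,H}=(d-1)\lfloor n/8\rfloor$. So for fixed $d$ the concentration probability does not tend to zero.
\end{example}

In Example \ref{ex:bipartite} the host $H$ has too few types of vertices. In Example \ref{ex:hubs} a few vertices carry all the edges of $G$. The following condition rules out the first obstruction.

\begin{condition}[Diversity]\label{cond}
The matrix $B$ is {\rm $(k,\ep)$-diverse} if, for every partition of $[n]$ into at most $k$ classes, it differs in at least $\ep n^2$ entries from every real matrix that is constant on each product of two classes.
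\end{condition}

For a graph, this says that it is far from every blow-up with $k$ classes, where each class may be a clique or an independent set. We will see that large Ramsey graphs and all large tournaments are diverse, for every fixed $k$ and a suitable $\ep$.

For ordered pairs $x=(i,i')$ and $y=(j,j')$, write
$$A[x,y]:=a_{ij}-a_{ij'}-a_{i'j}+a_{i'j'}.$$
We measure the size of $A$ by
$$r(A):=n^{-2}\,\big|\{(i,i',j,j')\mbox{ distinct}: A[(i,i'),(j,j')]\ne0\}\big|.$$
In all our applications $r(A)$ is comparable to the number of edges. Let $\Delta(A)$ be the largest number of non-zero entries in a row of $A$.

\begin{theorem}[Littlewood-Offord theorem for quadratic permutation statistics]\label{thm:main}
For every integer $L\ge1$ there is an integer $k=k(L)$ with the following property. If $\ep>0$, $B$ is $(k,\ep)$-diverse and $r(A)>0$, then
$$\rho(T_{A,B})=O_{L,\ep}\Big(r(A)^{-1/2}+\Big(\frac{\Delta(A)}{r(A)}\Big)^L\Big).$$
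\end{theorem}

The host in Example \ref{ex:hubs} is diverse for every $k<d$, so the second term cannot be dropped. It is negligible as soon as the edges are mildly spread out.

\begin{corollary}[Patterns of any density]\label{cor:sparse}
Let $\delta>0$. Let $G$ be a graph or an oriented graph on $[n]$ with $m\ge1$ edges and maximum degree at most $\min(n/4,m^{1-\delta})$. Then
$$\rho(X_{G,H})=O(m^{-1/2})$$
in each of the following cases.
\begin{itemize}
\item $G$ is a graph and $H$ is a $(k,\ep)$-diverse graph, where $k$ depends only on $\delta$.
\item $G$ is a graph and $H$ is a $C$-Ramsey graph.
\item $G$ is an oriented graph and $H$ is any tournament.
\end{itemize}
The implied constant depends only on $\delta$, and on $\ep$ or $C$ where they appear.
\end{corollary}

\begin{corollary}[Dense pairs]\label{cor:dense}
Any two tournaments $G,H$ on $[n]$ satisfy
$$\rho(X_{G,H})=O(1/n).$$
Moreover, there is an absolute constant $k$ with the following property. If two graphs $G,H$ on $[n]$ have edge densities in $[\ep,1-\ep]$ and at least one of them is $(k,\ep)$-diverse, then $\rho(X_{G,H})=O_\ep(1/n)$.
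\end{corollary}

By Example \ref{ex:regular}, both corollaries are sharp whenever $H$ is regular. The second part of Corollary \ref{cor:dense} is an inverse theorem: the intersection of two dense graphs can have an atom much larger than $1/n$ only if {\it both} are close to blow-ups of bounded size. It contains the bound asked for in \cite{KST}, with the clique replaced by an arbitrary graph whose density is bounded away from $0$ and $1$.

When both graphs are far from regular, the variance can be much larger than $m$. We do not determine the order of $\rho(X_{G,H})$ for each such pair. We also make no attempt to optimize $k$.

The proof uses the cube of transpositions, as in \cite{BS1,KST}. It also uses decoupling \cite{CTV}, in the form for characteristic functions found in \cite[Appendix A]{Ng}. The main new step is Lemma \ref{lem:decoupling}. There Jensen's inequality lets many pairs of vertices of $G$ share a single pair of labels in $H$. This plants a triangular pattern, and the characteristic function is bounded by a product of many factors from which $H$ has disappeared. A weak estimate for each factor then suffices, and we obtain one by the gap method of Bentkus and G\"otze \cite{BG}.

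{\bf Notation.} We write $e(u)=\exp(2\pi iu)$ and $\|u\|$ for the distance from $u$ to $\Z$. We also put $w(u)=1-\cos2\pi u$, so that
\begin{equation}\label{eq:w}
w(u)\ge8\|u\|^2,\qquad w(ju)\le j^2w(u)\ \ (j\in\Z),\qquad w(u)=2\pi^2u^2+O(u^4).
\end{equation}
An expectation over a finite set is taken with the uniform measure.

\section{A triangular pattern in diverse matrices}

This section concerns the host $B$ alone. We show that Condition \ref{cond} forces a triangular pattern to occur with positive density.

\begin{lemma}\label{lem:class}
Let $B$ be $(p3^{p+1},\ep)$-diverse, and fix a partition of $[n]$ into at most $p$ classes. Let $u,u',v,v'$ be independent and uniform in $[n]$. Then, with probability at least $\ep^2/4p$, the vertices $u,u'$ lie in the same class and $B[(u,u'),(v,v')]\ne0$.
\end{lemma}

\begin{proof}
Let $\eta$ be the probability in question. Choose independently a uniform vertex $u_C$ from each class $C$, and a uniform vertex $v_0\in[n]$. For $u\in C$ and $v\in[n]$ put
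$$\tilde b_{uv}:=b_{u_Cv}+b_{uv_0}-b_{u_Cv_0}.$$
Classify each vertex $u$ by its class, the entry $b_{uv_0}$, and the vector $(b_{u_Cu})_C$. This gives at most $p3^{p+1}$ new classes, and $\tilde b$ is constant on each product of two of them. Hence $\tilde b$ always differs from $B$ in at least $\ep n^2$ entries.

On the other hand, $b_{uv}-\tilde b_{uv}=B[(u,u_C),(v,v_0)]$. So the expected proportion of differing entries is
$$\sum_C\frac{|C|}{n}\,\P\big(B[(u,u'),(v,v')]\ne0\,\big|\,u,u'\in C\big).$$
Classes of size less than $\ep n/2p$ contribute at most $\ep/2$. The other classes contribute at most $(2p/\ep)\eta$. Thus $\ep\le\ep/2+2p\eta/\ep$.
\end{proof}

Let $x^1,\dots,x^K,y^1,\dots,y^K$ be ordered pairs of vertices. We call this tuple {\it triangular} if for every $\ell\le K$
\begin{equation}\label{eq:tri}
B[x^\ell,y^\ell]\ne0,\qquad B[x^\ell,y^h]=0\ \mbox{ for all }h<\ell.
\end{equation}
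Reversing a pair does not affect this property.

\begin{lemma}\label{lem:tri}
Let $p=9^K$ and let $B$ be $(p3^{p+1},\ep)$-diverse. If the $4K$ vertices of the tuple are independent and uniform, then it is triangular with probability at least $(\ep^2/4p)^K$.
\end{lemma}

\begin{proof}
Condition on $x^h,y^h$ for $h<\ell$. Classify the vertices $u$ by the entries $b_{uv}$, where $v$ runs over the vertices of $y^1,\dots,y^{\ell-1}$. There are at most $p$ classes. If both vertices of $x^\ell$ lie in one class, then $B[x^\ell,y^h]=0$ for all $h<\ell$. By Lemma \ref{lem:class}, \eqref{eq:tri} holds for $\ell$ with conditional probability at least $\ep^2/4p$.
\end{proof}

\section{A decoupling lemma and level sets for bilinear forms}\label{sec:bilinear}

Fix $0<\mu\le1$. Let $\zeta$ and $\zeta'$ be independent random vectors with independent coordinates, each of which is the difference of two independent Poisson variables of mean $\mu/2$. A coordinate has variance $\mu$ and fourth cumulant $\mu$, and for every real vector $a$
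$$\E\,e(a\cdot\zeta)=\chi(a):=\exp\Big(-\mu\sum_tw(a_t)\Big).$$
For an integer matrix $M$ we define
\begin{equation}\label{eq:Psi}
\Psi_M(\theta):=\E\,e(\theta\,\zeta'\cdot M\zeta)=\E\,\chi(\theta M\zeta)=\E\,\chi(\theta M^T\zeta').
\end{equation}
This function is even, has period $1$, and takes values in $(0,1]$. By the last two expressions, it can only increase when a row or a column of $M$ is deleted.

We now describe the conditioning under which $T$ will be compared with such forms. Let $P_s$, for $s\in I\cup J$, be $\lfloor n/2\rfloor$ disjoint ordered pairs in $[n]$. Here $I$ and $J$ are disjoint and non-empty, with partitions $I=I_1\cup\dots\cup I_K$ and $J=J_1\cup\dots\cup J_K$. Put
$$\alpha_{st}:=A[P_s,P_t],\qquad M_\ell:=(\alpha_{st})_{s\in I_\ell,\,t\in J_\ell}.$$
Let $\CX$ be the set of images $\sigma(P_s)$ with $s\in I$, and $\CY$ the set of images $\sigma(P_t)$ with $t\in J$. Each image is written in increasing order.

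\begin{lemma}[Decoupling lemma]\label{lem:decoupling}
Let $\kappa>0$. Suppose that a proportion at least $2\kappa$ of the tuples in $\CX^K\times\CY^K$ is triangular. Then, with $\mu=\kappa/576$, for every real $\theta$
$$\big|\E\big(e(\theta T)\,\big|\,\CX,\CY\big)\big|^2\le\prod_{\ell=1}^K\Psi_{M_\ell}(12\theta).$$
\end{lemma}

The proof is given in Appendix \ref{app}. To use the lemma, we need to integrate a large power of $\Psi_M$.

\begin{theorem}[Moments of the bilinear characteristic function]\label{thm:bilinear}
Let $M$ be an integer matrix with entries of absolute value at most $4$. Suppose that it has at least $m_0>0$ non-zero entries, with at most $\Delta_0$ in each row and each column. Then for every $q\ge17$
$$\int_0^1\Psi_M(\theta)^q\,d\theta=O_{\mu,q}\Big(m_0^{-1/2}+(\Delta_0/m_0)^{q/28}\Big).$$
\end{theorem}

The constant depends on $\mu$, but the exponents do not. This matters because $\mu$ will depend on $q$.

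The rest of this section proves the theorem. We write $\Psi=\Psi_M$ and let implied constants depend on $\mu$. The first lemma is a multiplicative inequality of the kind used in \cite{BG}. Its proof follows the correlation inequality of Regev and Stephens-Davidowitz \cite{RS} for Gaussians on lattices.

\begin{lemma}\label{lem:group}
For all real $\theta,\theta'$ we have $\Psi(\theta-\theta')\ge\Psi(\theta)^2\Psi(\theta')^2$.
\end{lemma}

\begin{proof}
The identity $w(u+v)+w(u-v)=2w(u)+2w(v)-2w(u)w(v)$ gives
\begin{equation}\label{eq:par}
\chi(a+a')\chi(a-a')\ge\chi(a)^2\chi(a')^2.
\end{equation}
By the inequality of arithmetic and geometric means, it follows that
\begin{equation}\label{eq:cos}
\E\big[\cos(2\pi a\cdot\zeta)\cos(2\pi a'\cdot\zeta)\big]=\frac{\chi(a+a')+\chi(a-a')}2\ge\chi(a)\chi(a').
\end{equation}
Put $f_\theta(\zeta):=\chi(\theta M\zeta)=\E_{\zeta'}\cos(2\pi\theta M^T\zeta'\cdot\zeta)$. Apply \eqref{eq:cos} with $a=\theta M^T\zeta'$ and $a'=\theta'M^T\zeta''$, where $\zeta''$ is an independent copy of $\zeta'$, and average. This gives $\E f_\theta f_{\theta'}\ge\Psi(\theta)\Psi(\theta')$.

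Since $\chi\le1$, \eqref{eq:par} also gives $f_{\theta-\theta'}\ge f_\theta^2f_{\theta'}^2$. Therefore
$$\Psi(\theta-\theta')\ge\E f_\theta^2f_{\theta'}^2\ge(\E f_\theta f_{\theta'})^2\ge\Psi(\theta)^2\Psi(\theta')^2.\qedhere$$
\end{proof}

The second lemma shows that $\Psi$ is small on a long range of intermediate frequencies.

\begin{lemma}\label{lem:gap}
There is $C_0=C_0(\mu)\ge1$ with the following property. If $R\ge1$, $R^7\le m_0/\Delta_0$ and $Rm_0^{-1/2}\le\gamma\le R^{-3}$, then $\Psi(\gamma)\le C_0/R$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Call a row or a column {\it heavy} if it has more than $\gamma^{-2}R^{-4}$ non-zero entries. Write $Z_s=(M\zeta)_s$.

{\bf Many entries in heavy rows or columns.} Suppose that the heavy rows contain at least $m_0/3$ non-zero entries. The case of columns is the same after transposition. There are then at least $m_0/3\Delta_0\ge R^7/3$ heavy rows.

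Fix a heavy row $s$ and let $N=\lfloor R^3/8\rfloor$. For $|j|<N$ we have $|j\gamma M_{st}|\le1/2$ for all $t$, so \eqref{eq:w} gives
$$0<\E\,e(j\gamma Z_s)\le\exp(-8\mu j^2R^{-4}).$$
The Fej\'er kernel $\sum_{|j|<N}(1-|j|/N)e(ju)$ is non-negative, and it is at least $4N/\pi^2$ when $\|u\|\le1/2N$. Hence
$$\P\big(\|\gamma Z_s\|\le R^{-3}\big)\le\frac{\pi^2}{4N}\sum_{j\in\Z}\exp(-8\mu j^2R^{-4})=O(1/R).$$
By Markov's inequality, with probability $1-O(1/R)$ at least half of the heavy rows satisfy $\|\gamma Z_s\|>R^{-3}$. On this event $\sum_sw(\gamma Z_s)\ge R$. So $\Psi(\gamma)\le O(1/R)+\exp(-\mu R)=O(1/R)$.

{\bf Few entries in heavy rows and columns.} In the remaining case we delete all heavy rows and columns. At least $m_0/3$ non-zero entries survive, so the Frobenius norm satisfies $\gamma^2\|M\|_F^2\ge R^2/3$. Every surviving row or column $v$ has $\gamma^2|v|^2\le16R^{-4}$. Deleting further rows one at a time, we arrange that
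$$R^2/3\le\gamma^2\|M\|_F^2\le R^2.$$
None of these deletions decreases $\Psi$.

If $v_s$ is the $s$th row, then $\E Z_s^4\le3|v_s|^4+16|v_s|^2$. As $\gamma^2\le R^{-6}$, this gives $\sum_s\E(\gamma Z_s)^4=O(R^{-2})$. The function $\exp(-x)$ is $1$-Lipschitz for $x\ge0$, so by \eqref{eq:w}
$$\Psi(\gamma)=\E\exp\big(-2\pi^2\mu\gamma^2|M\zeta|^2\big)+O(R^{-2})=\E\,\chi(\gamma M^Tg)+O(R^{-2}).$$
Here $g$ is a centered Gaussian vector with covariance $\mu\,\mathrm{Id}$, and both expectations equal $\E\,e(\gamma\,g\cdot M\zeta)$.

In the same way, the bound on the columns gives $\sum_t\E(\gamma(M^Tg)_t)^4=O(R^{-2})$. Therefore
\begin{align*}
\Psi(\gamma)&=\E\exp\big(-2\pi^2\mu\gamma^2|M^Tg|^2\big)+O(R^{-2})\\
&=\det\big(\mathrm{Id}+4\pi^2\mu^2\gamma^2MM^T\big)^{-1/2}+O(R^{-2}).
\end{align*}
The determinant is at least $1+4\pi^2\mu^2\gamma^2\|M\|_F^2$, so $\Psi(\gamma)=O(1/R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
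Let $\lambda_0=(2C_0)^{1/4}(\Delta_0/m_0)^{1/28}$. The claim is trivial if $\lambda_0\ge1$. For $\lambda_0\le\lambda\le1$ put
$$\Theta_\lambda:=\{\theta\in[0,1]:\Psi(\theta)\ge\lambda\},\qquad R:=2C_0\lambda^{-4}.$$
Then $R^7\le m_0/\Delta_0$.

If $\theta,\theta'\in\Theta_\lambda$, Lemma \ref{lem:group} gives $\Psi(\theta-\theta')\ge\lambda^4>C_0/R$. By Lemma \ref{lem:gap}, $|\theta-\theta'|$ cannot lie in $[Rm_0^{-1/2},R^{-3}]$. So the part of $\Theta_\lambda$ in any interval of length $R^{-3}$ has diameter at most $Rm_0^{-1/2}$. Covering $[0,1]$ by at most $2R^3$ such intervals, we find that
$$|\Theta_\lambda|\le2R^4m_0^{-1/2}=O(\lambda^{-16}m_0^{-1/2}).$$
Consequently
$$\int_0^1\Psi^q\le\lambda_0^q+\int_{\lambda_0}^1q\lambda^{q-1}|\Theta_\lambda|\,d\lambda=\lambda_0^q+O_q(m_0^{-1/2}).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}

Put
$$K=56L,\qquad p=9^K,\qquad k=p3^{p+1},\qquad\kappa=\tfrac14(\ep^2/4p)^K.$$
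Write $r=r(A)$ and $\Delta=\Delta(A)$. Since $r\le n^2$, the theorem is trivial if $n$ or $r/\Delta$ is bounded in terms of $L$ and $\ep$. We therefore assume that both are large.

{\bf Choosing the pairs.} Take $\lfloor n/2\rfloor$ disjoint ordered pairs $P_s$ uniformly at random. For $s\ne t$ we have $\P(A[P_s,P_t]\ne0)\ge r/n^2$. So we can fix the pairs in such a way that the graph
$$\Gamma:=\big\{\{s,t\}:A[P_s,P_t]\ne0\big\}$$
has $|\Gamma|\ge r/20$ edges. Each edge of $\Gamma$ requires a non-zero entry of $A$ between the two pairs, so $\Gamma$ has maximum degree at most $2\Delta$.

{\bf Choosing the blocks.} Place each index $s$ independently and uniformly in one of $2K$ sets $I_1,\dots,I_K,J_1,\dots,J_K$. The number of edges of $\Gamma$ between $I_\ell$ and $J_\ell$ has mean $|\Gamma|/2K^2$ and variance at most $4\Delta|\Gamma|$. As $r/\Delta$ and $n$ are large, Chebyshev's inequality provides a choice with the following properties.
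\begin{itemize}
\item The unions $I=\bigcup I_\ell$ and $J=\bigcup J_\ell$ have at least $n/5$ elements each.
\item Every $M_\ell$ has at least $m_0:=r/80K^2$ non-zero entries.
\end{itemize}
Each $M_\ell$ then satisfies the hypotheses of Theorem \ref{thm:bilinear} with $\Delta_0=2\Delta$.

{\bf Finding triangular tuples.} Let $W(\sigma)$ be the proportion of triangular tuples in $\CX^K\times\CY^K$. Equivalently, it is the proportion of index tuples in $I^K\times J^K$ whose pairs are sent by $\sigma$ to a triangular tuple. If the indices are distinct, the image consists of $4K$ uniformly random distinct vertices. So Lemma \ref{lem:tri} gives
$$\E W\ge4\kappa-O_K(1/n)\ge3\kappa.$$
Composing $\sigma$ with a transposition affects at most two pairs, and so changes $W$ by at most $10K/n$. The martingale obtained by revealing $\sigma(1),\dots,\sigma(n)$ in turn therefore has differences at most $10K/n$. By Azuma's inequality,
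$$\P(W<2\kappa)\le\exp(-\kappa^2n/200K^2)=O_{L,\ep}(1/n)=O_{L,\ep}(r^{-1/2}).$$

{\bf Fourier inversion.} Fix $\CX,\CY$ with $W\ge2\kappa$. The variable $T$ is an integer. By Fourier inversion, Lemma \ref{lem:decoupling}, periodicity and H\"older's inequality, for every $z$
$$\P(T=z\,|\,\CX,\CY)\le\int_0^1\prod_{\ell=1}^K\Psi_{M_\ell}(12\theta)^{1/2}\,d\theta\le\prod_{\ell=1}^K\Big(\int_0^1\Psi_{M_\ell}(\theta)^{K/2}\,d\theta\Big)^{1/K}.$$
By Theorem \ref{thm:bilinear} with $q=K/2=28L$, the right hand side is $O_{L,\ep}(r^{-1/2}+(\Delta/r)^L)$. Averaging over $\CX,\CY$ completes the proof of Theorem \ref{thm:main}. \qed

\vskip .1in

It remains to check the hypotheses in the corollaries. Again we may assume that $n$ is large.

{\bf Diverse hosts.} Let $B$ come from a tournament, and consider a partition into classes of sizes $n_1,\dots,n_k$. The $j$th diagonal block differs from any constant in at least $\binom{n_j}2$ entries. These numbers add up to at least $n^2/4k$ when $n\ge2k$. So $B$ is $(k,1/4k)$-diverse.

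Now let $B$ come from a $C$-Ramsey graph. The largest class has at least $n/k$ vertices, so for large $n$ it induces a $2C$-Ramsey graph. By the theorem of Erd\H{o}s and Szemer\'edi \cite{ES}, every large $2C$-Ramsey graph has edge density in $[c,1-c]$, where $c=c(C)>0$. So $B$ is $(k,c/2k^2)$-diverse.

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Fix $i,j$ with $a_{ij}\ne0$. Since $\Delta(A)\le n/4$, there are at least $n^2/4-5n$ pairs $(i',j')$ such that $i,i',j,j'$ are distinct and $a_{ij'}=a_{i'j}=a_{i'j'}=0$. For each of them $A[(i,i'),(j,j')]\ne0$. Hence $r(A)\ge m/4$ for $n\ge40$, and $\Delta(A)/r(A)\le4m^{-\delta}$. Apply Theorem \ref{thm:main} with $L=\lceil1/2\delta\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
The distribution of $X_{G,H}$ is unchanged when $G$ and $H$ are exchanged, so we may assume that $H$ is diverse. By Theorem \ref{thm:main} with $L=1$, it suffices to show that $r(A)=\Omega(n^2)$. Let $\eta$ be the probability that $A[(u,u'),(v,v')]\ne0$ for four independent uniform vertices. Then $r(A)\ge\eta n^2-6n$, so we need $\eta$ to be bounded below.

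If $G$ is a tournament, then $A$ is $(9,1/36)$-diverse, and Lemma \ref{lem:class} with $p=1$ gives such a bound.

Let $G$ be a graph. By averaging, there are $u_0,v_0$ such that $a_{uv}=f(u)+g(v)$ for all but $\eta n^2$ pairs $(u,v)$, where
$$f(u)=a_{uv_0},\qquad g(v)=a_{u_0v}-a_{u_0v_0}.$$
Each of $f,g$ takes values in a set of two consecutive integers. Suppose that both took each of their two values more than $\sqrt\eta\,n$ times. Then $f(u)+g(v)$ would take three different values, each more than $\eta n^2$ times. This is impossible because $a_{uv}\in\{0,1\}$.

So one of $f,g$ is constant outside $\sqrt\eta\,n$ vertices. As $A$ is symmetric, there is a function $F$ such that each of the events $a_{uv}\ne F(u)$ and $a_{uv}\ne F(v)$ has probability at most $2\sqrt\eta$. The chain
$$a_{uv}=F(u)=a_{uu'}=F(u')=a_{u'v'}$$
then fails with probability at most $8\sqrt\eta$. But the density assumption gives $\P(a_{uv}\ne a_{u'v'})\ge\ep/2$. Thus $\eta\ge\ep^2/256$.
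\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:decoupling}}\label{app}

We use the permanent inequality of Carlen, Lieb and Loss \cite{CLL}. It states that if $s\mapsto x_s$ is a uniformly random bijection between finite sets $I$ and $\CX$, and $f_s:\CX\to\R$ are arbitrary functions, then
$$\Big|\E\prod_{s\in I}f_s(x_s)\Big|\le\prod_{s\in I}\big(\E_{x\in\CX}f_s(x)^2\big)^{1/2}.$$
Since $\cos^2\pi u=1-w(u)/2$, it follows that for any functions $u_s:\CX\to\R$
\begin{equation}\label{eq:CLL}
\E\prod_{s\in I}|\cos\pi u_s(x_s)|\le\exp\Big(-\frac14\sum_{s\in I}\E_{x\in\CX}\,w(u_s(x))\Big).
\end{equation}

All expectations below are conditional on $\CX,\CY$. Under this conditioning, $\sigma$ is described by three independent pieces of data:
\begin{itemize}
\item a uniform bijection $s\mapsto x_s$ from $I$ to $\CX$;
\item a uniform bijection $t\mapsto y_t$ from $J$ to $\CY$;
\item independent uniform bits $\xi_s\in\{0,1\}$, for $s\in I\cup J$, recording whether $\sigma$ reverses $P_s$ on mapping it to its image.
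\end{itemize}
Write $\varphi=\E\,e(\theta T)$.

{\bf Decoupling.} Given the bijections, each term of $T$ depends on at most two bits. So $T$ is a multilinear polynomial of degree at most two in $\xi$. Taking a difference in $\xi_s$ and then in $\xi_t$, one finds that for $s\in I$ and $t\in J$ the coefficient of $\xi_s\xi_t$ is $\alpha_{st}B[x_s,y_t]$.

Let $\xi'_I$ be an independent copy of $\xi_I$, and put $\nu=\xi_I-\xi'_I$. By the Cauchy-Schwarz inequality,
$$|\varphi|^2\le\E\,\big|\E_{\xi_I}e(\theta T)\big|^2=\E\,e\big(\theta(T(\xi_I,\xi_J)-T(\xi'_I,\xi_J))\big).$$
The difference on the right is affine in $\xi_J$. The coefficient of $\xi_t$ is $U_t(y_t)$, where
$$U_t(y):=\sum_{s\in I}\alpha_{st}B[x_s,y]\,\nu_s.$$
We average over $\xi_J$, take absolute values, and apply \eqref{eq:CLL} to the bijection $t\mapsto y_t$. This yields
\begin{equation}\label{eq:A1}
|\varphi|^2\le\E\prod_{t\in J}|\cos\pi\theta U_t(y_t)|\le\E\exp\Big(-\frac14\sum_{t\in J}\E_{y\in\CY}\,w(\theta U_t(y))\Big).
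\end{equation}

{\bf Common labels for the columns.} For $\By=(y^1,\dots,y^K)\in\CY^K$, let $\CX_\ell(\By)$ be the set of $x^\ell\in\CX$ satisfying \eqref{eq:tri}. By hypothesis, the average over $\By$ of $\prod_\ell(|\CX_\ell(\By)|/|\CX|)$ is at least $2\kappa$. So there is a set $\CG\subset\CY^K$ of density at least $\kappa$ such that
\begin{equation}\label{eq:A2}
|\CX_\ell(\By)|\ge\kappa|\CX|\qquad\mbox{for all }\By\in\CG\mbox{ and all }\ell.
\end{equation}
As $w\ge0$, for $t\in J_h$ we have
$$\E_{y\in\CY}\,w(\theta U_t(y))=\E_{\By\in\CY^K}\,w(\theta U_t(y^h))\ge\kappa\,\E_{\By\in\CG}\,w(\theta U_t(y^h)).$$
Insert this in \eqref{eq:A1}, use $\mu\le\kappa/4$, and apply Jensen's inequality. We obtain $|\varphi|^2\le\E_{\By\in\CG}\,\Phi(\By)$, where
$$\Phi(\By):=\E\exp\Big(-\mu\sum_{h=1}^K\sum_{t\in J_h}w(\theta U_t(y^h))\Big).$$
All the indices of $J_h$ now carry the same label $y^h$. It suffices to bound $\Phi(\By)$ for each fixed $\By\in\CG$.

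{\bf Common labels for the rows.} Let $\zeta=(\zeta_t)_{t\in J}$ be as in Section \ref{sec:bilinear}, independent of everything else, and let $\zeta^h$ be its restriction to $J_h$. Put
$$V_s(x):=\sum_{h=1}^KB[x,y^h]\sum_{t\in J_h}\alpha_{st}\zeta_t.$$
Then $\sum_h\sum_{t\in J_h}\zeta_tU_t(y^h)=\sum_{s\in I}\nu_sV_s(x_s)$. Using the formula for $\chi$, then averaging over $\nu$, and then applying \eqref{eq:CLL} together with $\cos^2\le|\cos|$, we get
\begin{align}
\Phi(\By)&=\E\,e\Big(\theta\sum_{s\in I}\nu_sV_s(x_s)\Big)=\E\prod_{s\in I}\cos^2\pi\theta V_s(x_s)\nonumber\\
&\le\E_\zeta\exp\Big(-\frac14\sum_{s\in I}\E_{x\in\CX}\,w(\theta V_s(x))\Big).\label{eq:A3}
\end{align}

Let $s\in I_\ell$ and $x\in\CX_\ell(\By)$. The number $\beta=B[x,y^\ell]$ is a non-zero integer with $|\beta|\le4$, so it divides $12$. The terms of $V_s(x)$ with $h<\ell$ vanish. Hence
$$\frac{12}\beta\,\theta V_s(x)=12\theta(M_\ell\zeta^\ell)_s+c_s(x),$$
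where $c_s(x)$ depends on $\zeta$ only through $\zeta^{\ell+1},\dots,\zeta^K$. By \eqref{eq:w} and \eqref{eq:A2},
$$\frac14\,\E_{x\in\CX}\,w(\theta V_s(x))\ge\frac{\kappa}{4\cdot144}\,\E_{x\in\CX_\ell(\By)}\,w\big(12\theta(M_\ell\zeta^\ell)_s+c_s(x)\big).$$
The constant on the right is $\mu$. Applying Jensen's inequality again in \eqref{eq:A3}, we see that $\Phi(\By)$ is at most an average, over $x^\ell\in\CX_\ell(\By)$ for $\ell\le K$, of the quantities
\begin{equation}\label{eq:A4}
\E_\zeta\prod_{\ell=1}^K\chi\big(12\theta M_\ell\zeta^\ell+c^\ell\big),\qquad c^\ell:=(c_s(x^\ell))_{s\in I_\ell}.
\end{equation}

{\bf Removing the shifts.} For any fixed vector $c$, the positivity of $\chi$ and \eqref{eq:Psi} give
$$\E_{\zeta^\ell}\,\chi(12\theta M_\ell\zeta^\ell+c)=\E_{\zeta'}\big[e(c\cdot\zeta')\,\chi(12\theta M_\ell^T\zeta')\big]\le\Psi_{M_\ell}(12\theta).$$
In \eqref{eq:A4}, the vector $\zeta^1$ appears only in the first factor, and $c^1$ does not depend on it. So we can integrate out $\zeta^1$ and replace that factor by $\Psi_{M_1}(12\theta)$. After this, $\zeta^2$ appears only in the second factor, and we continue in the same way. Thus \eqref{eq:A4} is at most $\prod_\ell\Psi_{M_\ell}(12\theta)$, which proves the lemma. \qed

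\end{document}
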